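\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}

\begin{document}

\title{The range of crystals and dual equivalence graphs}
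\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A crystal is local if its $i$th operator rearranges only the letters $i$ and $i+1$. We prove that the monomials of the plethysm $h_a[h_b]$ carry a local crystal if and only if $\min(a,b)\le 2$. We obtain the analogous classifications for Kronecker products and Macdonald polynomials, and an obstruction for Thrall's problem. We also show that allowing the operators to disturb a bounded number of neighboring letters does not help: in each of the four problems, the range required grows linearly along natural families. In particular, no modification of bounded range turns Assaf's involutions on Macdonald fillings into a dual equivalence, even for shapes with three columns.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Crystals and dual equivalence \cite{Ass15} prove Schur positivity in the same way. One defines operators on the objects that a function enumerates, and each connected component contributes a single Schur function. Queer crystals \cite{GJKKK10} and queer dual equivalence \cite{Ass21} add one operator and obtain Schur $P$-positivity. It is natural to hope that these methods will reach the classical problems on plethysm and Kronecker coefficients \cite{Sta00}, Thrall's problem on higher Lie characters \cite{GR93}, and the Schur expansion of Macdonald polynomials \cite{HHL05}.

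These functions are known to be Schur positive, so operators exist for a trivial reason: any weight-preserving bijection with tableaux provides them. The useful crystals have a further property. They are \emph{local}, in that the $i$th operator rearranges only the letters $i$ and $i+1$. The question is therefore whether local operators exist or, failing that, operators that disturb only a few more letters.

Several partial results are known. Carr\'e and Leclerc \cite{CL95} decomposed the symmetric square of a Schur function using domino tableaux. Guti\'errez \cite{Gut24} constructed $\mathfrak{sl}_2$-crystals for several families of plethysms, and Price, Stelzer, and Yong \cite{PSY25} studied when given crystal operators descend to a quotient ring. Harman and Wilson \cite{HW25} formulated a crystal version of the Kronecker problem. For Macdonald polynomials, Assaf \cite{Ass10} defined local involutions, observed that they need not form a dual equivalence, and proposed to transform them into one. Roberts \cite{Rob14} determined when these particular involutions need no transformation. On the algebraic side, Zwicknagl \cite{Zwi09} showed that quantum symmetric algebras are rarely flat, which obstructs one source of crystals.

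In this paper we consider all possible operators on the standard combinatorial models. We prove that the multisets of multisets enumerated by $h_a[h_b]$ carry a local crystal exactly when $\min(a,b)\le2$ (Theorem~\ref{thm:plethysm}). Three-dimensional arrays with sum $n$, which encode the Kronecker coefficients of $S_n$, carry one exactly when $n\le 2$ (Theorem~\ref{thm:kronecker}). Fillings of a partition $\mu$ carry one that preserves the Macdonald statistics exactly when $\mu_1\le3$ and $\mu_2\le2$ (Theorem~\ref{thm:macdonald}). For Thrall's problem there is none once a part of size at least three occurs three times (Theorem~\ref{thm:thrall}).

Our main tool is a reduction theorem (Theorem~\ref{thm:reduction}), which extracts a local dual equivalence on a small model from a crystal of bounded range on a large one. It converts two finite obstructions into linear lower bounds on the range in all four problems. We assume no formula for the operators. They may inspect the whole object, change many entries at once, and induce any notion of descent. The results concern these models, and do not exclude combinatorial rules of other kinds.

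\section{Symmetric functions}

We use French notation for tableaux. For a standard Young tableau $T$, let $\Des(T)$ be the set of $i$ such that $i+1$ lies in a higher row than $i$. In terms of Gessel's fundamental quasisymmetric functions,
\begin{equation}\label{e:gessel}
s_\lambda=\sum_{T\in\SYT(\lambda)}F_{\Des(T)}.
\end{equation}

Let $D=D_1\sqcup\dots\sqcup D_r$ be a finite set of \newword{cells}, and let $H$ be a group of permutations of $D$ preserving each $D_k$. Take $r$ disjoint copies of the positive integers, called \newword{alphabets}. A \newword{filling} assigns a letter of the $k$th alphabet to each cell of $D_k$, and is considered up to the action of $H$. Its \newword{weight} records how often each letter occurs. It is \newword{standard} if it uses each of the first $|D_k|$ letters of the $k$th alphabet once.

\begin{definition}
A \newword{model} is a set of fillings that is closed under order-preserving relabeling of the letters used in each alphabet.
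\end{definition}

We study four families of models.
\begin{enumerate}
\item The model $\Pl_{a,b}$ consists of multisets of $a$ blocks, each block being a multiset of $b$ letters. Its generating function is the plethysm $h_a[h_b]$.
\item The model $\K_n$ consists of multisets of $n$ triples $(x,y,z)$ from three alphabets, or equivalently of three-dimensional arrays of nonnegative integers with sum $n$. Its generating function is
\[ h_n[XYZ]=\sum_{\lambda,\mu,\nu}g_{\lambda\mu\nu}\,s_\lambda(X)s_\mu(Y)s_\nu(Z), \]
where the $g_{\lambda\mu\nu}$ are the Kronecker coefficients.
\item The model $\mathcal{L}_\lambda$ consists of multisets of primitive necklaces whose lengths are the parts of $\lambda$. Its generating function is the higher Lie character of Thrall's problem \cite{GR93}.
\item The fillings of the diagram of $\mu$ with given values of $\inv$ and $\maj$ form a model. Its generating function is the coefficient of $q^{\inv}t^{\maj}$ in the Macdonald polynomial $\widetilde H_\mu$ \cite{HHL05}. We recall these statistics in Section~\ref{sec:mac}.
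\end{enumerate}

\begin{definition}
Let $\bI$ be a family of disjoint intervals of letters. Write $\sigma\sim_{\bI}\tau$ if the fillings $\sigma$ and $\tau$ become equal when each interval of $\bI$ is collapsed to one letter. The equivalence classes in a model are its \newword{$\bI$-sectors}. The \newword{character} $\ch\mathcal S$ of a sector $\mathcal S$ is its generating polynomial in the variables indexed by the letters in these intervals.
\end{definition}

For example, in $\Pl_{2,2}$ the $[2,3]$-sector of $\{12,34\}$ has character $(x_2+x_3)^2$, and that of $\{14,23\}$ has character $h_2(x_2,x_3)$. A model is \newword{locally symmetric} if the character of every sector is symmetric in the variables of each of its intervals.

\begin{definition}
Let $\F$ be a model with $m_k$ cells in its $k$th alphabet. A model $\B$ \newword{contains} $\F$ if there are disjoint intervals $I_k$ with $|I_k|=m_k$, and a sector of $\B$ for these intervals, that is in bijection with the fillings of $\F$ from the alphabets $I_k$. The bijection must preserve weights in the $I_k$ and the relation $\sim$ for every family of subintervals.
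\end{definition}

For example, $\Pl_{n,3}$ contains $\K_n$, as the sector in which every block has one letter from each of three intervals.

\section{Crystals and dual equivalence}

Fix an integer $M\ge\max_k|D_k|$. A \newword{crystal} on a model $\B$ is a weight-preserving bijection from its fillings with letters at most $M$ to a disjoint union of products of $\mathfrak{gl}_M$-crystals of semistandard tableaux, with one factor for each alphabet. We use the bijection to transport the operators $e_i,f_i$ to $\B$. Our results hold for every such $M$.

We need two standard facts. First, if we retain only the operators belonging to some disjoint intervals of letters, then we again obtain a disjoint union of products of tableau crystals, and the character determines their shapes \cite{BS17}.

Second, recall Haiman's involution $d_i$ on standard tableaux \cite{Hai92}. It acts trivially if $i$ is between $i-1$ and $i+1$ in the row reading word, and otherwise exchanges the outer two of these three letters. A standard tableau has a descent at $i$ exactly when $e_i$ vanishes on it, and Assaf \cite{Ass08} proved that
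\begin{equation}\label{e:zero}
d_i=\begin{cases}
f_{i-1}f_ie_{i-1}e_i&\text{if $i-1$ is a descent and $i$ is not,}\\
f_if_{i-1}e_ie_{i-1}&\text{if $i$ is a descent and $i-1$ is not,}\\
\mathrm{id}&\text{otherwise.}
\end{cases}
\end{equation}
Thus descents and the $d_i$ are defined on any crystal wherever the letters involved occur once, and they are unchanged by restriction to an interval containing these letters.

\begin{definition}
A crystal has \newword{range $R$} if, whenever $f_i\sigma$ is defined, we have $f_i\sigma\sim_I\sigma$ for some interval $I\supseteq\{i,i+1\}$ in which $\sigma$ uses at most $R$ distinct letters less than $i$ and at most $R$ distinct letters greater than $i+1$. A crystal of range $0$ is \newword{local}.
\end{definition}

The usual crystals on words, skew tableaux and matrices are local. At the other extreme, every crystal on a model with $n$ cells in each alphabet has range $n$. Only letters that occur are counted, so one cannot shorten the range by leaving gaps in the alphabet.

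For an interval $K$, let $K^+$ be obtained by adjoining $R$ letters at each end.

\begin{lemma}\label{lem:buffer}
In a crystal of range $R$, suppose that $\sigma$ uses every letter of $K^+\setminus K$. Then the component of $\sigma$ under the operators $e_i,f_i$ with $i,i+1\in K$ lies in the $K^+$-sector of $\sigma$.
\end{lemma}

\begin{proof}
These operators preserve weights outside $K$, so every filling in the component uses every letter of $K^+\setminus K$. Hence the used letters of each interval $I$ in the definition of range lie in $K^+$.
\end{proof}

Now let $\B$ have one alphabet and $n$ cells. We call a descent map on its standard fillings a \newword{standardization} if the following holds for every weight $\alpha$. Replacing the smallest $\alpha_1$ letters by $1$, the next $\alpha_2$ by $2$, and so on, is a bijection from the standard fillings whose descents are among the partial sums of $\alpha$ to the fillings in $\B$ of weight $\alpha$. By \cite{Ass15}, a \newword{dual equivalence} $\{\varphi_i\}$ is the same as a family of involutions each of whose classes is isomorphic, with its descents, to some $(\SYT(\lambda),\{d_i\})$.

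\begin{proposition}\label{prop:de}
Suppose that $\{\varphi_i\}$ is a dual equivalence for a standardization of $\B$, and that $\varphi_i(u)\sim_{[i-1-R,\,i+1+R]}u$ for all $u$ and $i$. Then $\B$ has a crystal of range $R$.
\end{proposition}

\begin{proof}
Standardize a filling, pass to the corresponding standard tableau, and destandardize with the original weight. This defines a crystal.

Let $T$ be semistandard with $f_iT$ defined, and let $A$ be the interval that replaces its letters $i,i+1$ under standardization. The standardizations of $T$ and $f_iT$ agree outside $A$. Their reading words restricted to $A$ have the same recording tableau, because $f_i$ preserves recording tableaux. They are therefore connected by involutions $d_j$ with $[j-1,j+1]\subseteq A$ \cite{Hai92}. So the corresponding standard fillings lie in one $A^+$-sector. After destandardizing, $A^+$ covers at most $R$ used letters on either side of $i,i+1$.
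\end{proof}

Lower bounds on the range of crystals therefore apply to dual equivalence, and to queer dual equivalence, for every standardization. To prove such bounds we use the following notion, in which the descent map is not given in advance.

\begin{definition}\label{def:lde}
A \newword{local dual equivalence} on a model $\F$ is a bijection from its standard fillings to a disjoint union of products of sets $\SYT(\nu)$, with one factor for each alphabet, whose transported descents and involutions $\varphi_j$ satisfy the following.
\begin{enumerate}
\item[(i)] For all $u$ and $j$, we have $\varphi_j(u)\sim_{[j-1,j+1]}u$.
\item[(ii)] For every partition $\bJ$ of the standard letters into intervals, and every $\bJ$-sector $\mathcal S$ containing a standard filling,
\[ \sum_{u\in\mathcal S\text{ standard}}\ \prod_{J\in\bJ}F_{\Des_J(u)}(X_J)=\ch\mathcal S. \]
\end{enumerate}
Here $X_J$ is the set of variables indexed by $J$, and $\Des_J(u)$ records the descents $j$ with $j,j+1\in J$, renumbered from the start of $J$.
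\end{definition}

\section{Reducing the range}

If $\F$ has $m_k$ cells in its $k$th alphabet, let $\F^{(R)}$ be the model whose elements are a filling of $\F$ together with, for each $k$, a multiset of $(2R+1)m_k$ letters from the $k$th alphabet. We call these extra letters the \newword{padding}.

\begin{theorem}\label{thm:reduction}
Let $\F$ be a locally symmetric model. Suppose that either
\begin{enumerate}
\item[(a)] some model containing $\F$ has a local crystal, or
\item[(b)] some model containing $\F^{(R)}$ has a crystal of range $R$.
\end{enumerate}
Then $\F$ has a local dual equivalence.
\end{theorem}

As in stability arguments for symmetric group characters, padding adds a long first row to each shape. We use that row to keep the other entries apart. The \newword{depth} of a shape $\lambda$ is $|\lambda|-\lambda_1$. A standard tableau of depth $k$ and given size is determined by the entries $q_1<\dots<q_k$ outside its first row and by the standard tableau $U$ of size $k$ giving their relative order. We call $U$ its \newword{upper part}.

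\begin{lemma}\label{lem:slide}
With this notation, the following hold.
\begin{enumerate}
\item If $q_j\ge 2j$ for all $j$, then every standard $U$ of size $k$ occurs as an upper part.
\item A tableau of depth $k$ has at most $k$ descents. If it has $k$, they are $q_1-1,\dots,q_k-1$. These are descents whenever no two $q_j$ are consecutive.
\item If $q_j-1$ and $q_j+1$ lie in the first row, then $d_{q_j}$ increases $q_j$ by one and preserves $U$.
\item If $q_j,q_{j+1}$ are consecutive, then $q_j$ is a descent exactly when $j\in\Des(U)$. If $q_{j-1},q_j,q_{j+1}$ are consecutive, then $d_{q_j}$ fixes all the $q_i$ and acts on $U$ as $d_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the first row has $q_j-j\ge j$ entries less than $q_j$, while the $j$th entry of the second row is at least $q_j$. So columns increase. For (2), the letter following a descent lies outside the first row, and a letter of the first row followed by one outside it is a descent. In (3), the three letters are read in the order $q_j,\,q_j-1,\,q_j+1$. Part (4) follows by restricting the reading word.
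\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
In case (a), the sector identified with $\F$ is closed under the operators of its intervals. Its standard fillings are thereby identified with a union of products of sets $\SYT(\nu)$. Condition (i) follows from Eq.~\eqref{e:zero}. Each $\bJ$-sector is closed under the operators of $\bJ$, so condition (ii) follows from Eq.~\eqref{e:gessel}.

For case (b), we use notation for one alphabet with $m$ cells. For several alphabets, every construction below is made in each of them and every shape is replaced by a tuple of shapes. Identify $\F^{(R)}$ with the given sector, and number the letters of its interval $1,\dots,n$, where $n=(2R+2)m$. Put
\[ p_j=(2R+2)(j-1)+R+1,\qquad K_J=[p_g,\,p_h+1]\quad\text{for }J=[g,h]\subseteq[m]. \]
Then $|K_J|\ge2|J|$. If $\bJ$ partitions $[m]$ into intervals, then the $K_J^+$ partition $[n]$.

\emph{Step 1: a family of subcrystals.} For such a $\bJ$ and a standard filling $u$ of $\F$, let $\C(\bJ,u)$ consist of the $\sigma\in\F^{(R)}$ with the following properties.
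\begin{itemize}
\item Each letter of $[n]$ outside the $K_J$ occurs once, and $|K_J|$ entries lie in each $K_J$.
\item Collapsing the $K_J^+$ in the $\F$-part of $\sigma$ gives the same result as collapsing the $J$ in $u$.
\end{itemize}
By Lemma~\ref{lem:buffer}, this set is closed under the operators of the intervals $K_J$.

To compute its character, group the possible $\F$-parts into sectors for the family $(K_J)$. If such a sector has $t_J$ entries in $K_J$, then $t_J\le|J|$. The padding is forced outside the $K_J$, and inside them it contributes $\prod_J h_{|K_J|-t_J}$. Exactly one of these sectors has $t_J=|J|$ for all $J$. By invariance under relabeling, it has the same Schur expansion as the $\bJ$-sector $\mathcal S$ of $u$, say
\[ \ch\mathcal S=\sum_{\boldsymbol\nu}c_{\boldsymbol\nu}\prod_{J\in\bJ}s_{\nu^J}. \]
All of these sectors have symmetric characters. By the Pieri rule, every shape in $s_\nu h_N$ has depth at most $|\nu|$, and for $N\ge|\nu|$ the only term of that depth is $s_{(N,\nu)}$, with coefficient one. Therefore
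\begin{equation}\label{e:top}
\ch\C(\bJ,u)=\sum_{\boldsymbol\nu}c_{\boldsymbol\nu}\prod_{J\in\bJ}s_{(|K_J|-|J|,\,\nu^J)}+(\text{terms of depth less than $|J|$ for some $J$}).
\end{equation}

Call a standard filling of $\F^{(R)}$ \newword{marked} if it has a descent at every $p_j$. By Lemma~\ref{lem:slide}(2), the marked elements of $\C(\bJ,u)$ lie in the components given by the first sum in Eq.~\eqref{e:top}, and their entries outside the first rows are the $p_j+1$. By Lemma~\ref{lem:slide}(1) and (2), taking upper parts gives a bijection
\begin{equation}\label{e:marked}
\{\text{marked elements of }\C(\bJ,u)\}\ \longrightarrow\ \bigsqcup_{\boldsymbol\nu}\Big(\prod_{J\in\bJ}\SYT(\nu^J)\Big)^{\sqcup c_{\boldsymbol\nu}}.
\end{equation}

\emph{Step 2: the bijection.} If $\bJ$ consists of singletons, then $\ch\mathcal S=\prod_J s_{(1)}$. So $\C(\bJ,u)$ has exactly one marked element, which we denote by $\hat u$.

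Every marked $\sigma$ arises in this way. Indeed, suppose that its $\F$-part has no entry in some $K_{\{j\}}^+$. The fillings in its $K_{\{j\}}^+$-sector with the same weights outside $\{p_j,p_j+1\}$ differ only in a multiset of two padding letters. They form a subcrystal for $e_{p_j},f_{p_j}$ with character $h_2$, so $p_j$ is not a descent, a contradiction. Hence the $m$ entries of the $\F$-part lie one in each $K_{\{j\}}^+$, and collapsing these intervals gives a standard $u$ with $\sigma=\hat u$.

It follows that, for any $\bJ$, the marked elements of $\C(\bJ,u)$ are the $\hat v$ with $v\sim_{\bJ}u$. Taking $\bJ=\{[m]\}$ in Eq.~\eqref{e:marked} gives a bijection $u\mapsto U(u)$ from the standard fillings of $\F$ to a union of sets $\SYT(\nu)$. We claim that it is a local dual equivalence.

\emph{Step 3: condition (i).} In the tableau of $\hat u$, use Lemma~\ref{lem:slide}(3) to raise the entry $p_j+1$ to $p_{j+1}$, and then to raise $p_{j-1}+1$ to $p_{j+1}-1$. Apply $d_{p_{j+1}}$ and undo the raising moves. By Lemma~\ref{lem:slide}(4), the result is the marked element $\hat v$ of the same component with $U(v)=d_jU(u)$. Thus $v=\varphi_j(u)$. We have used only operators of $K_{[j-1,j+1]}$. So $\hat v\in\C(\bJ,u)$, where $\bJ$ consists of $[j-1,j+1]$ and singletons, and $v\sim_{[j-1,j+1]}u$.

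\emph{Step 4: condition (ii).} By Lemma~\ref{lem:slide}(3) and (4), $j$ is a descent of $U(v)$ exactly when $p_{j+1}$ is a descent of
\[ d_{p_{j+1}-1}\cdots d_{p_j+2}\,d_{p_j+1}(\hat v). \]
This test uses only operators of $K_{[j,j+1]}$. For any $\bJ$ and any $J\in\bJ$ containing $j$ and $j+1$, the same test therefore computes the corresponding descent of the upper part assigned to $J$ by Eq.~\eqref{e:marked}. That upper part thus has descent set $\Des_J(v)$. Summing over Eq.~\eqref{e:marked} and applying Eq.~\eqref{e:gessel} gives condition (ii).
\end{proof}

\section{Two obstructions}

Matrices carry two commuting local crystals \cite{vL06}. Our first obstruction shows that three-dimensional arrays cannot carry three. The model $\K_3$ is locally symmetric, since each sector is stable under permuting the letters within its intervals.

\begin{proposition}\label{prop:triple}
The model $\K_3$ has no local dual equivalence.
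\end{proposition}

\begin{proof}
Suppose that it has one, and call the alphabets $X,Y,Z$. A standard filling is $\{(a(k),b(k),k):k=1,2,3\}$ for a unique pair $(a,b)\in S_3\times S_3$. By condition (i), the involution for $X$ fixes $b$, and the involution for $Y$ fixes $a$.

Let $\mathcal T$ be the set of standard fillings with no descent in $Z$. Collapsing all of $Z$ remembers precisely $g=ab^{-1}$. Each resulting sector has character $h_1^3$ in $Z$, so by condition (ii) it contains exactly one element of $\mathcal T$. We may therefore identify $\mathcal T$ with $S_3$ by means of $g$.

The coefficient of $s_{(3)}(Z)$ in $h_3[XYZ]$ is $\sum_\lambda s_\lambda(X)s_\lambda(Y)$. So $\mathcal T$ consists of an element $v$ with no descents, an element $w$ with both descents in $X$ and in $Y$, and a copy of $\SYT(2,1)\times\SYT(2,1)$. Let $g_{ij}$ be the element of this copy with descent set $\{i\}$ in $X$ and $\{j\}$ in $Y$. The involution for $X$ exchanges $g_{1j}$ and $g_{2j}$, so the permutation $b$ depends only on $j$. Likewise, $a$ depends only on $i$. Hence $g_{ij}=a_ib_j^{-1}$, and
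\begin{equation}\label{e:square}
g_{11}^{-1}g_{12}=g_{21}^{-1}g_{22}.
\end{equation}

Let $r_1,r_2$ be the simple transpositions. Collapsing $Z$ together with the letters $i,i+1$ of $X$ remembers precisely the pair $\{g,r_ig\}$. The sector has character $h_1^2$ in these two letters times $h_1^3$ in $Z$. By condition (ii), exactly one of $g,r_ig\in\mathcal T$ has $i$ as a descent in $X$. Orient the edge between them toward that element. This orients the Cayley graph of $S_3$, a hexagon, with unique source $v$ and unique sink $w$. The hexagon is thus the union of two directed paths from $v$ to $w$, and the descent of each interior vertex is the label of its incoming edge.

If the paths have lengths $3$ and $3$, then
\[ \{g_{11},g_{12}\}=\{r_1v,\ r_1r_2v\},\qquad \{g_{21},g_{22}\}=\{r_2v,\ r_2r_1v\}. \]
The two sides of Eq.~\eqref{e:square} are $v^{-1}r_2v$ and $v^{-1}r_1v$, which differ.

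If the lengths are $2$ and $4$, then the interior vertices are $1,1,2,3$ steps from $v$. The product of their signs is $-1$, again contrary to Eq.~\eqref{e:square}.

So the lengths are $1$ and $5$. Descents and signs both alternate along the long path, and therefore
\[ \sgn g_{11}=\sgn g_{12}\neq\sgn g_{21}. \]
Exchanging $X$ and $Y$ replaces $g_{ij}$ by $g_{ji}^{-1}$. The same argument then gives $\sgn g_{11}=\sgn g_{21}$, a contradiction.
\end{proof}

For the second obstruction, let $\W$ be the model of words of length four with exactly two inversions. It is locally symmetric, because the distribution of inversions on the rearrangements of a multiset is a $q$-multinomial coefficient. Its generating function is $s_{(3,1)}+s_{(2,2)}$. This is the basic example on which Assaf's involutions fail to be a dual equivalence \cite{Ass10,Rob14}, and the failure does not depend on her choices.

\begin{proposition}\label{prop:four}
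The model $\W$ has no local dual equivalence.
\end{proposition}

\begin{proof}
By condition (ii), there would be a class of shape $(2,2)$, and so a permutation $u$ with $\varphi_2(u)=\varphi_3(u)\neq u$. By condition (i), $\varphi_2$ does not move $4$ and $\varphi_3$ does not move $1$. So both exchange $2$ and $3$, which changes the number of inversions.
\end{proof}

\section{Plethysm and Kronecker products}

We first construct the local crystals that do exist. We use the following result, which will be needed again in Section~\ref{sec:mac}.

\begin{theorem}[\cite{Ass10,Rob14}]\label{thm:known}
In each of the following cases, the standard fillings, with the inverse descents of their reading words, have a dual equivalence whose $i$th involution permutes only the entries $i-1,i,i+1$ and preserves the indicated statistics.
\begin{enumerate}
\item Pairs of skew tableaux, with the LLT inversion statistic.
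\item Fillings of a partition $\mu$ with $\mu_1\le3$ and $\mu_2\le2$, with $\inv$ and $\maj$.
\end{enumerate}
\end{theorem}

Breaking ties in reading order preserves these statistics. So Proposition~\ref{prop:de}, applied to each level set, gives local crystals that preserve them.

We need case (1) only for two rows $A=(a_1\le\dots\le a_b)$ and $B=(a'_1\le\dots\le a'_b)$. Here the reading word is $a_1a'_1a_2a'_2\cdots a_ba'_b$, and
\[ \inv(A,B)=\#\{c:a_c>a'_c\}+\#\{c:a'_c>a_{c+1}\}. \]
Carr\'e and Leclerc \cite{CL95} showed that a parity condition separates the symmetric square from the exterior square. Simply forgetting the order of $A$ and $B$ does not realize this bijectively, since $(A,B)$ and $(B,A)$ may have the same parity. The next proof corrects for this while retaining locality.

\begin{lemma}\label{lem:square}
The model $\Pl_{2,b}$ has a local crystal.
\end{lemma}

\begin{proof}
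List the entries of $(A,B)$ in increasing order, breaking ties in reading order. Form a path with an up step for each entry of $A$ and a down step for each entry of $B$. Cut it at every return to height zero into \emph{excursions}, each of which is positive or negative. A positive excursion of length $2k$ contributes $k-1$ inversions, and a negative one contributes $k$. So if there are $\pi$ positive excursions, then
\begin{equation}\label{e:exc}
\inv(A,B)=b-\pi.
\end{equation}

Let $\alpha$ be the weight, and let $\eta_i$ be the height after all letters at most $i$ have been read. These data determine $(A,B)$. While steps of both kinds remain for a given letter, the path goes up at heights at most zero and down at positive heights. There are thus two cases for the letter $i$.
\begin{itemize}
\item If $\alpha_i<|\eta_{i-1}|+|\eta_i|$, the path moves toward zero and then away, without reaching it.
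\item Otherwise it moves straight to zero, makes some positive excursions of length two, and moves straight to $\eta_i$.
\end{itemize}
In particular, the absolute value of the path depends only on $\alpha$ and $|\eta|$. Call an excursion \emph{visible} if one of the heights $\eta_i$ is measured in its interior. The other excursions are positive of length two. For fixed $\alpha$ and $|\eta|$, ordered pairs correspond to arbitrary choices of sign for the visible excursions.

For each $i$, let $\rho_i$ be the number of positive excursions that end after $\eta_i$ is measured. Define $\Psi(A,B)$ to be the ordered pair of weight $\alpha$ with heights
\[ \eta'_i=(-1)^{\rho_i}|\eta_i|. \]
This multiplies the sign of each visible excursion by a factor that depends only on later excursions. So $\Psi$ is a well-defined bijection on ordered pairs. If the first visible excursion is the $j$th, then its new sign is $(-1)^{\pi-j+1}$, which by Eq.~\eqref{e:exc} records the parity of $\inv(A,B)$. Exchanging the two rows negates all visible signs. If no excursion is visible, then $A=B$ and $\inv(A,B)=0$. Hence $\Psi$, followed by forgetting the order, is a bijection from the pairs with even $\inv$ to $\Pl_{2,b}$.

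Transport the local crystal on pairs with even $\inv$ along this bijection. The operator $f_i$ changes only the part of the path belonging to the letters $i$ and $i+1$, and it preserves $\pi$. For $t\ge i+1$, the number $\rho_t$ can be read from the unchanged final part of the path. For $t\le i-1$, the number $\pi-\rho_t$ can be read from the unchanged initial part. So $\eta'_t$ is unchanged for all $t\ne i$, and the transported crystal is local.
\end{proof}

The other family is classical.

\begin{lemma}\label{lem:burge}
The model $\Pl_{a,2}$ has a local crystal.
\end{lemma}

\begin{proof}
Encode a multiset of pairs by its adjacency matrix, with loops counted twice. This gives all symmetric nonnegative integer matrices with even diagonal and sum $2a$. The Burge correspondence takes these to the pairs $(T,T)$ in which $T$ has size $2a$ and even rows \cite{Bur74}. Under this correspondence, applying $f_i$ to one tableau moves a unit between rows $i$ and $i+1$ within a column, and applying it to the other moves a unit between columns $i$ and $i+1$ within a row \cite{vL06}. So $(T,T)\mapsto(f_iT,f_iT)$ does not change the matrix obtained by merging the indices $i$ and $i+1$.
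\end{proof}

\begin{theorem}\label{thm:plethysm}
The model $\Pl_{a,b}$ for $h_a[h_b]$ has a local crystal if and only if $\min(a,b)\le2$. If $a\ge4$, $b\ge3$ and $\max(a,b)\ge18R+12$, then it has no crystal of range $R$.
\end{theorem}

\begin{proof}
If $\min(a,b)=1$, the fillings are one-row tableaux. Lemmas~\ref{lem:square} and \ref{lem:burge} cover $\min(a,b)=2$.

Let $a,b\ge3$. Choose disjoint intervals $X,Y,Z$ and, if needed, a letter $o$ outside them. Consider the sector with three blocks of the form $\{x,y,z,o^{b-3}\}$, where $x\in X$, $y\in Y$ and $z\in Z$, and with all other blocks equal to $\{o^b\}$. It shows that $\Pl_{a,b}$ contains $\K_3$.

Now put $N=6R+3$, and take intervals of size $N+3$. If $a\ge3N+3$, replace $3N$ of the constant blocks by $N$ blocks of each of the forms $\{x,o^{b-1}\}$, $\{y,o^{b-1}\}$ and $\{z,o^{b-1}\}$. If instead $a\ge4$ and $b\ge3N$, replace one constant block by a block with $N$ letters from each of $X,Y,Z$, completed with copies of $o$. Either way, the new letters form three arbitrary multisets of size $N$. So $\Pl_{a,b}$ contains $\K_3^{(R)}$.

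Both nonexistence statements follow from Theorem~\ref{thm:reduction} and Proposition~\ref{prop:triple}.
\end{proof}

\begin{theorem}\label{thm:kronecker}
The model $\K_n$ for the Kronecker coefficients of $S_n$ has a local crystal if and only if $n\le2$. If $n\ge18R+12$, then it has no crystal of range $R$.
\end{theorem}

\begin{proof}
For $n\le2$, restrict the local crystal on $\Pl_{n,3}$ with $3M$ letters to three intervals of size $M$. For $n\ge3$, choose an interval in each alphabet. Take three triples from these intervals, and let all others be $(o,o,o)$, where $o$ denotes a letter outside the relevant interval. So $\K_n$ contains $\K_3$. If $n\ge18R+12$, replace constant triples by $6R+3$ triples of each of the forms $(x,o,o)$, $(o,y,o)$ and $(o,o,z)$. So $\K_n$ contains $\K_3^{(R)}$. Apply Theorem~\ref{thm:reduction} and Proposition~\ref{prop:triple}.
\end{proof}

\begin{theorem}\label{thm:thrall}
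Suppose that a part $k\ge3$ occurs $a$ times in $\lambda$. If $a\ge3$, then $\mathcal L_\lambda$ has no local crystal. If $a\ge18R+12$, then it has no crystal of range $R$.
\end{theorem}

\begin{proof}
Take three necklaces of the form $xyz\,o^{k-3}$. For the second statement, also take $6R+3$ necklaces of each of the forms $x\,o^{k-1}$, $y\,o^{k-1}$ and $z\,o^{k-1}$. All of these are primitive. Fix the remaining primitive necklaces, using letters outside $X,Y,Z$. The resulting sectors show that $\mathcal L_\lambda$ contains $\K_3$ and $\K_3^{(R)}$, respectively, and we conclude as before.
\end{proof}

The range never needs to exceed the degree. Thus the least possible range has the same order as the degree for $\K_n$, for $\Pl_{a,b}$ with either $a\ge4$ or $b\ge3$ fixed, and for $\mathcal L_{(k^a)}$ with $k\ge3$ fixed.

\section{Macdonald polynomials}\label{sec:mac}

Read the cells of $\mu$ by rows, from top to bottom and from left to right. Two cells \newword{attack} if they are in the same row, or if they are in consecutive rows and the upper one is strictly to the right. A \newword{descent cell} of a filling is a cell whose entry exceeds the entry immediately below it. The statistic $\maj$ is the sum of $\mathrm{leg}+1$ over the descent cells. The statistic $\inv$ is the number of attacking pairs whose entries decrease in reading order, minus the sum of the arms of the descent cells. Haglund, Haiman, and Loehr \cite{HHL05} proved that
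\[ \widetilde H_\mu(X;q,t)=\sum_\sigma q^{\inv(\sigma)}t^{\maj(\sigma)}x^\sigma. \]

\begin{theorem}\label{thm:macdonald}
The fillings of $\mu$ have a local crystal preserving $\inv$ and $\maj$ if and only if $\mu_1\le3$ and $\mu_2\le2$. For every other $\mu$ with at least $8R+7$ rows, no crystal of range $R$ preserves $\inv$ and $\maj$.
\end{theorem}

\begin{proof}
Existence follows from Theorem~\ref{thm:known} and Proposition~\ref{prop:de}. For any other $\mu$, choose four cells as follows. If $\mu_1\ge4$, take the first four cells of the bottom row. Otherwise $\mu_1=\mu_2=3$, and we take the last cell of the second row and the three cells of the bottom row. Any two of these cells attack, except that in the second case the first lies directly above the last.

For the statement about range $R$, also choose the cells of the first column in rows $4,\dots,8R+7$. These $8R+4$ cells attack no chosen cell, and none is vertically adjacent to one of the first four.

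Let the chosen cells take letters from an interval, and fix letters outside this interval in all other cells. Every comparison involving an unchosen cell is then constant. Thus $\maj$ takes its minimum exactly when there is no descent between two chosen cells. In that case the chosen part of the first column is weakly monotone, and so is an arbitrary multiset. Moreover, $\inv$ is a constant plus the number of attacking inversions among the first four cells.

Take the level set on which $\maj$ has this minimum and this number is two. If a word of length four has its first letter greater than its last, then each middle letter forms an inversion with one of them, giving at least three inversions. So in both cases the words allowed in the four cells are exactly those of $\W$. The level set therefore contains $\W$, or $\W^{(R)}$ when the column is included. Apply Theorem~\ref{thm:reduction} and Proposition~\ref{prop:four}.
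\end{proof}

By Proposition~\ref{prop:de}, we obtain the following statement about standard fillings, with descents given by the inverse descents of their reading words.

\begin{corollary}
Let $\mu$ contain $(4)$ or $(3,3)$ and have at least $8R+7$ rows. In every dual equivalence on the standard fillings of $\mu$ that preserves $\inv$ and $\maj$, some $\varphi_i$ moves an entry outside $[i-1-R,\,i+1+R]$.
\end{corollary}

For three-column rectangles with $n$ cells, some involution must therefore move an entry at distance $n/24-O(1)$ from its index. This applies in particular to any transformation of the involutions of \cite{Ass10} into a dual equivalence that preserves the two statistics.

\section{Shifted analogs}

A queer crystal includes an ordinary crystal, and a queer dual equivalence includes an ordinary one. Adding a queer operator therefore cannot remove these obstructions. One might instead enlarge the models by allowing marked letters, or replace descents by peaks as in shifted dual equivalence \cite{Ass18,BHRY14}. This changes the generating functions, and our theorems do not settle the resulting questions.

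The second obstruction does have a shifted form. The two standard shifted tableaux of shape $(3,2,1)$ are exchanged by all three shifted dual equivalence involutions, whose windows are $[1,4]$, $[2,5]$ and $[3,6]$. Since $Q_{(3,2,1)}$ occurs in $Q_{(1)}^6$, every shifted dual equivalence on permutations of six letters has such a class. If each involution permutes only its own window, then the two permutations in this class differ by exchanging $3$ and $4$. So these involutions cannot preserve the number of inversions.

We do not know a shifted form of Proposition~\ref{prop:triple}. Its proof selects the unique ordering of one alphabet that has no descents, whereas many orderings have no peaks. We leave open whether the marked models for plethysm and Kronecker products carry local queer crystals. We also leave open whether the bitableaux of \cite{HW25}, which use only two alphabets, carry local crystals.

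\end{document}
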